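# Double Scaled SYK Beyond the Strict Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the first finite size correction to the spectrum of the double scaled SYK model. It is of order $1/p\sim N^{-1/2}$, and we obtain it in closed form at every fixed $\lambda=2p^2/N$, with a proven error $O(p^{-2}\log p)$. The energy levels are displaced by an explicit combination of theta functions, and the shift of the ground state energy is a series in the divisor function. These results follow from a corrected chord transfer matrix, which we control up to chord numbers much larger than $N$. We also correct the moments of the matter two point function, and show that the usual chord formula for the $k$-th moment first fails at $k\sim\sqrt N$.

## 1 Introduction

The Sachdev-Ye-Kitaev (SYK) model [1] couples $N$ Majorana fermions in groups of $p$. For even $N$ and $p$,

$$H=\binom Np^{-1/2}\sum_{|I|=p}J_I\Psi_I,\qquad \Psi_I=i^{p/2}\psi_{i_1}\cdots\psi_{i_p},\qquad\{\psi_i,\psi_j\}=2\delta_{ij},$$

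with independent standard Gaussians $J_I$. We normalize $\mathrm{Tr}\,1=1$.

When $N\to\infty$ at fixed $\lambda=2p^2/N$, the model is solved by chord diagrams [2–6], as reviewed by Berkooz and Mamroud [7]. The moments $m_{2k}=\langle\mathrm{Tr}H^{2k}\rangle_J$ approach

$$m^{(0)}_{2k}=\sum_{\text{diagrams}}q^{\text{crossings}}=\int_0^\pi d\theta\,\rho(\theta)E(\theta)^{2k},\tag{1}$$

where $E(\theta)=2\omega\cos\theta$, $\omega=(1-q)^{-1/2}$ and

$$\rho(\theta)=\frac2\pi\sin\theta\;\vartheta(\theta),\qquad \vartheta(\theta)=\sum_{n\ge0}(-1)^nq^{n(n+1)/2}\sin(2n+1)\theta .$$

This solution drops all finite size effects. They decay only as $N^{-1/2}$, and this paper determines them at that order.

Throughout, $N$ is large and $\lambda$ stays in a compact subset of $(0,\infty)$, on which the constants $c,C$ may depend. Following [8], $q$ is the *exact* mean of $(-1)^{|I\cap I'|}$ over two independent index sets. We will see that $q=e^{-\lambda-\lambda^2/p}+O(p^{-2})$. We write $[n]=(1-q^n)/(1-q)$ and

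$$\epsilon=\frac{2\lambda^2}{p},\qquad\delta_p=\frac{\log p}{p^2},\qquad \tau(q)=\sum_{n\ge1}\big(2n-1-\sigma(n)\big)q^n=q^3+3q^5-q^6+\cdots,$$

where $\sigma(n)$ is the sum of the divisors of $n$. The function $\tau$ is positive on $(0,1)$.

**For the ground state:** With probability at least $1-e^{-cN^2}$, the lowest eigenvalue of $H$ is

$$E_0=-\frac{2}{\sqrt{1-q}}\left(1-\frac{\lambda^2}{p}\,\tau(q)\right)+O(\delta_p).\tag{2}$$

The leading term was proved by He [9], following the work of Basu, Kothari and Midha [10] for $p\ll\sqrt N$ (see also [11]). To our knowledge the second term had been neither proved nor predicted at finite $\lambda$.

**For the density of states:** For fixed smooth $f$ of compact support, and for $f(E)=e^{-\beta E}$ with fixed $\beta$,

$$\langle\mathrm{Tr}f(H)\rangle_J=\int_0^\pi d\theta\,\rho(\theta)\,f\big(E(\theta)-\epsilon\mathcal V(\theta)\big)+O(\delta_p),\tag{3}$$

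$$\mathcal V(\theta)=\frac\omega6\left[\left(\frac{1+7q+4q^2}{(1-q)^2}-\frac{\vartheta''+\vartheta}{4\vartheta}\right)\cos\theta-\frac{1+2q}{1-q}\,\frac{\vartheta'}{\vartheta}\sin\theta\right].\tag{4}$$

García-García, Jia and Verbaarschot [12] found, at fixed $p$, that the first correction to (1) counts triples of mutually crossing chords (see also [13]). Their regime requires this count at crossing weight $\pm1$. Here we need it at every $q$. As $\lambda\to0$, our answer reduces to Tarnopolsky's correction to the large $p$ free energy [14].

**For the range of the chord rules:** The review [7] asks whether (1) extends to $k\sim N^\alpha$. We prove that

$$m_{2k}=(1+o(1))\,m^{(0)}_{2k}\,e^{-\epsilon\tau(q)k}\qquad\text{for }k=o(N/\log^2N).\tag{5}$$

So (1) is asymptotically exact for $\alpha<1/2$, and acquires a nontrivial factor at $\alpha=1/2$.

**For the transfer matrix:** Let $T$ be the symmetric matrix on chord number states whose only nonzero entries are $\langle n|T|n-1\rangle=\langle n-1|T|n\rangle=\sqrt{h_n}$, where $h_0=0$ and

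$$h_{n+1}=1+qh_n-\epsilon q^3\zeta_n,\qquad\zeta_n=\sum_{k=1}^{n-1}q^{2k-2}\,[n-k]\,\frac{[1]+\dots+[k]}{[k][k+1]}.\tag{6}$$

At $\epsilon=0$ this is the usual transfer matrix $T_0$, with $h_n=[n]$. For all real $t$,

$$\langle\mathrm{Tr}\,e^{itH}\rangle_J=\langle0|e^{itT}|0\rangle+O\big((1+t^2)\delta_p\big).\tag{7}$$

Section 2 treats a fixed number of chords. This is not enough to locate one eigenvalue out of $2^{N/2}$, so Section 3 derives (6) with errors that are uniform up to $N^4$ chords. Section 4 proves the results above and adds matter. Sections 5 and 6 discuss the semiclassical limit and what remains open.

## 2 Chord diagrams at order $1/p$

### 2.1 The weight of a diagram

Set $\eta_{II'}=(-1)^{|I\cap I'|}$. By Wick's theorem, $m_{2k}$ is a sum over chord diagrams. The weight $W$ of a diagram is the mean of the product of $\eta$ over its crossings, with an independent uniform index set on each chord. To include matter, we let chord $\alpha$ have any size $p_\alpha$ comparable to $p$. The number of chords is fixed in this section.

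The sign factorizes over the $N$ sites. A site that belongs to exactly the set $Q$ of chords contributes $(-1)^{e(Q)}$, where $e(Q)$ counts the crossings within $Q$. Write $(-1)^{e(Q)}=\sum_{Q'\subset Q}c_{Q'}$. Then $c_\emptyset=1$ and $c$ vanishes on single chords. It equals $-2$ on a crossing pair and $4$ on a triple with at least two crossings, and vanishes on other pairs and triples.

Expand the product over sites, and let $n_Q$ be the number of sites assigned to $Q$. With falling factorials $x^{\underline d}$,

$$W=\sum_{\{n_Q\}}N^{\underline n}\prod_{|Q|\ge2}\frac{c_Q^{n_Q}}{n_Q!}\prod_\alpha\frac{p_\alpha^{\underline{d_\alpha}}}{N^{\underline{d_\alpha}}},\qquad n=\sum_Q n_Q,\quad d_\alpha=\sum_{Q\ni\alpha}n_Q .$$

Put $y_Q=Nc_Q\prod_{\alpha\in Q}(p_\alpha/N)=O(p^{2-|Q|})$, and factor $\prod y_Q^{n_Q}/n_Q!$ out of each term. What is left lies in $[0,1]$ and equals

$$1-\sum_\alpha \frac{d_\alpha(d_\alpha-1)}{2p_\alpha}+O(n^4/p^2).$$

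This is a Taylor expansion for $n^2\le cp$, and is trivial otherwise. Summing over the $n_Q$,

$$W=e^{\sum y_Q}\Big[1-\sum_\alpha\frac1{2p_\alpha}\Big(\sum_{Q\ni\alpha}y_Q\Big)^2\Big]+O(p^{-2}).$$

A triple with exactly two crossings contributes $4p_\alpha p_{\alpha'}p_{\alpha''}/N^2$ through the exponent, and the bracket cancels it. For a *triangle*, in which all three pairs cross, the bracket subtracts this amount three times. The remaining terms belong to single crossings. Hence

$$W=\prod_{\text{crossings}}\chi(N;p_\alpha,p_{\alpha'})\Big(1-\frac8{N^2}\sum_{\text{triangles}}p_\alpha p_{\alpha'}p_{\alpha''}\Big)+O(p^{-2}).\tag{8}$$

Here $\chi(N;s,s')$ is the mean of $\eta$ for independent sets of sizes $s,s'$, and

$$\chi(N;s,s')=\exp\Big(-\frac{2ss'}N-\frac{2ss'(s+s')}{N^2}\Big)+O(p^{-2}).\tag{9}$$

Equation (8) is the double scaled form of the triangle rule of [12]. For equal sizes it gives

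$$m_{2k}=m^{(0)}_{2k}-\epsilon\Lambda_{2k}+O(p^{-2}),\qquad\Lambda_{2k}=\sum_{\text{diagrams}}q^{\text{crossings}}\cdot\#\text{triangles}.\tag{10}$$

### 2.2 Summing the triangles

Mark a chord, and suppose that $n$ others cross it. As for a matter chord [4,15], the diagram splits into two halves glued by a permutation of $n$ objects. The inversions of the permutation are the crossings among these $n$ chords, that is, the triangles containing the marked chord. Permutations weighted by $q^{\text{inversions}}$ sum to $[n]!$. So the mean number of such triangles is $\mathcal D\log[n]!$, where $\mathcal D=q\partial_q$.

Let $g_n=\langle n|(z-T_0)^{-1}|0\rangle$, and let $\{F\}$ be the coefficient of $z^{-2k}$ in $\sum_nF(n)g_n^2$. There are $2k$ positions for an endpoint of the marked chord, and it has two endpoints. Therefore

$$3\Lambda_{2k}=k\{q^n\mathcal D\log[n]!\},\qquad 2\mathcal Dm^{(0)}_{2k}=k\{nq^n\},\qquad m^{(0)}_{2k}=\{q^n\}.$$

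Also $\{1\}=(2k-1)m^{(0)}_{2k-2}$, since $\sum g_n^2=-\partial_zg_0$.

For $n\ge1$ we have $zg_n=\sqrt{[n]}\,g_{n-1}+\sqrt{[n+1]}\,g_{n+1}$. Taking differences in $j$ then verifies

$$\sum_{n\ge j}q^ng_n^2=z\sqrt{[j]}\,g_{j-1}g_j-[j]\,(g_{j-1}^2+g_j^2),\qquad j\ge1 .$$

Multiply by $\mathcal D\log[j]$ and sum over $j$. The first term on the right gives $z\mathcal Dg_0$. In the second, use

$$\mathcal D[n]+\mathcal D[n+1]=2q\omega^4(1-q^n)-\frac{1+q}{1-q}\,nq^n .$$

We obtain

$$3\Lambda_{2k}=\Big(k+2\frac{1+q}{1-q}\Big)\mathcal Dm^{(0)}_{2k}+2q\omega^4k\Big(m^{(0)}_{2k}-(2k-1)m^{(0)}_{2k-2}\Big).\tag{11}$$

For instance, $\Lambda_4=0$ and $\Lambda_6=q^3$, as they should be.

**The displacement of the levels.** Let $\langle\cdot\rangle_0$ denote integration against $\rho(\theta)d\theta$, and take $f(E)=E^{2k}$. Primes on $f$ denote derivatives in $E$, and other primes denote derivatives in $\theta$. Then (11) reads

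$$3\Lambda_{2k}=\mathcal D\Big\langle\tfrac12Ef'+2\tfrac{1+q}{1-q}f\Big\rangle_0+q\omega^4\langle Ef'-f''\rangle_0 .$$

The heat equation $\mathcal D\vartheta=-(\vartheta''+\vartheta)/8$ and integration by parts give, for any polynomial $f$ and smooth $w(\theta)$,

$$\mathcal D\langle f\rangle_0=\langle uf'\rangle_0,\qquad\langle wf''\rangle_0=\Big\langle\frac{(w\vartheta)'}{2\omega\vartheta\sin\theta}f'\Big\rangle_0,$$

where $u=\omega\big[(q\omega^2+\frac14)\cos\theta-\frac14\sin\theta\,\vartheta'/\vartheta\big]$. Using these with $w=uE/2-q\omega^4$ yields

$$\Lambda_{2k}=\langle\mathcal Vf'\rangle_0,\tag{12}$$

with $\mathcal V$ as in (4). The product formula $\vartheta=\sin\theta\,(q,qe^{\pm2i\theta};q)_\infty$ shows that $\mathcal V$ is smooth on $[0,\pi]$ and that $\mathcal V(0)=\omega\tau(q)$. This suggests (2). To prove it we must leave the regime of fixed $k$.

## 3 The transfer matrix at finite $N$

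### 3.1 Chords that remember their indices

We use the twisted oscillators of [10]. Consider matrix valued polynomials in the couplings, with inner product $\langle\mathrm{Tr}F^\dagger F'\rangle_J$. Let $\mathcal F_n$ be the span of the Hermite polynomials of degree $n$ with matrix coefficients, and let $|0\rangle$ be the identity matrix. The operators $A_I=\Psi_I\,\partial/\partial J_I$ lower the degree and obey

$$A_IA_{I'}^\dagger=\delta_{II'}+\eta_{II'}A_{I'}^\dagger A_I .$$

For a real function $f$ of the index set, put $A(f)=\binom Np^{-1/2}\sum_If(I)A_I$. With $a=A(1)$, left multiplication by $H$ is exactly $a+a^\dagger$.

Functions of $I$ carry the inner product of the uniform probability measure. For an operator $Y$ on them and a real orthonormal basis $e_\mu$, define

$$B(Y)=\sum_{\mu,\nu}\langle e_\mu,Ye_\nu\rangle A(e_\mu)^\dagger A(e_\nu).$$

The map $B$ preserves inequalities, and $B(1)$ is the degree. **All operator norms below are restricted to degrees at most $N^5$.**

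**Levels.** We need the following standard facts [16]. For $s\le m/2$, functions on the $s$-subsets of $m$ sites split into inequivalent irreducible representations of the permutation group, labelled by a level $j=0,\dots,s$. Level $j$ has dimension $\binom mj-\binom m{j-1}$, and its isomorphism type does not depend on $s$. In terms of the site indicators $x_i$, it contains $f_j=\prod_{l\le j}(x_{2l-1}-x_{2l})$. Levels $0,\dots,j$ span the polynomials of degree at most $j$ in the $x_i$.

By Schur's lemma, the kernel $\eta$ between sizes $s$ and $s'$ has the form

$$\eta_{II'}=\sum_{j,\mu}q_j(s,s')\,e_{j\mu}(I)\,e_{j\mu}(I'),$$

with orthonormal bases $e_{j\mu}$ of level $j$ at each size. Apply the kernel to $f_j$. Each of the $j$ pairs of sites gives a factor $-2$, so

$$q_j(s,s')=(-2)^j\chi(m-2j;s-j,s'-j)\sqrt{\pi_j(s)\pi_j(s')},\qquad\pi_j(s)=\frac{\binom{m-2j}{s-j}}{\binom ms}\le\Big(\frac sm\Big)^j.\tag{13}$$

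For $m=N$ and $s=s'=p$ we write $q_j$, denote the projector on level $j$ by $\Pi_j$, and set $B_j=B(\Pi_j)$. By (9) and (13),

$$q_0=q,\qquad|q_j|\le(\lambda/p)^j,\qquad Nq_1^3=-\epsilon q^3+O(p^{-2}).\tag{14}$$

The oscillator relation becomes

$$A(f)A(g)^\dagger=\langle f,g\rangle+\sum_{j,\mu}q_j\,A(ge_{j\mu})^\dagger A(fe_{j\mu}).\tag{15}$$

In particular,

$$aa^\dagger=1+qa^\dagger a+R,\qquad R=\sum_{j\ge1}q_jB_j .\tag{16}$$

The chord algebra is what remains when $R$ is dropped.

### 3.2 Low levels are sparsely occupied

The obvious bound $B_j\le n$ on $\mathcal F_n$ is useless for $n\gg N$. He [9] used orthogonal symmetry to bound the main positive part of $R$ independently of $n$. We need control of every level, on all states, and will prove

$$\|B_j\|\le C\,5^j .\tag{17}$$

The idea is to treat the part of $I$ outside a set of sites $S$ as a flavor label, and to halve $S$ repeatedly.

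For $0\le\ell\le11$, let $N_\ell=\lfloor N/2^\ell\rfloor$ and $s_\ell=p/3^\ell$. Take $S$ of size $N_\ell$. The index sets with a given $K=I\setminus S$ form a fiber, which is a copy of the $s$-subsets of $S$ with $s=p-|K|$. Let $\Pi^S_j$ project on level $j$ in all fibers with $s\ge s_\ell$. Define

$$\mathcal B_\ell=\max_S\|B(\Pi_0^S)\|,\qquad\mathcal B'_\ell=\max_S\Big\|B\Big(\sum_j5^{-j}\Pi_j^S\Big)\Big\|.$$

Both are at most $N^5$.

**Halving.** For $S'\subset S$ of size $N_{\ell+1}$, let $P_{S'}$ project on functions that depend only on $I\setminus S'$ and vanish unless $|I\cap S|\ge s_\ell$. Its average over $S'$ preserves each fiber of $S$ and commutes with the permutations of $S$. It is therefore a scalar on each level.

This scalar is at least $5^{-j}$ on level $j$. Indeed, $P_{S'}$ fixes $f_j$ whenever $S'$ misses the $2j$ sites involved, which has probability at least $(\frac12-o(1))^{2j}$. On the other hand,

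$$P_{S'}\le\Pi_0^{S'}+\mathbf 1\big(|I\cap S|\ge s_\ell,\ |I\cap S'|<s_{\ell+1}\big).$$

The indicator has average at most $e^{-cp}$ over $S'$, by Hoeffding's inequality for sampling without replacement. Applying $B$ gives

$$\mathcal B'_\ell\le\mathcal B_{\ell+1}+N^5e^{-cp}.\tag{18}$$

**Contraction.** This step adapts the reason that $q$-oscillators are bounded [17]. Let $A_K(e)$ be the analogue of $A(e)$ on the fiber $K$, normalized by the size of the fiber. The norm of $B(\Pi_0^S)=\sum_KA_K(1)^\dagger A_K(1)$ on $\mathcal F_{n+1}$ is the supremum of $\|\sum_KA_K(1)^\dagger\Phi_K\|^2$ over $\Phi_K\in\mathcal F_n$ with $\sum\|\Phi_K\|^2=1$. The oscillator relation turns this expression into

$$1+\sum_{K,K'}\eta_{KK'}\sum_{j,\mu}q_j(s,s')\big\langle A_{K'}(e_{j\mu})\Phi_K,\;A_K(e_{j\mu})\Phi_{K'}\big\rangle .$$

Since $s,s'\in[s_\ell,p]$, equation (9) gives $|q_0(s,s')|\le1-c$. For $j\ge1$, equation (13) gives $|q_j(s,s')|\le C5^{-j}/p$. Bound each inner product by half the sum of the two squared norms. The result is

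$$\mathcal B_\ell\le1+(1-c)\mathcal B_\ell+\frac Cp\mathcal B'_\ell .\tag{19}$$

Together, (18) and (19) give $\mathcal B_\ell\le C(1+\mathcal B_{\ell+1}/p)$. We start from $\mathcal B_{11}\le N^5\le Cp^{10}$ and reach $\mathcal B_1\le C$ in ten steps. Then (18) bounds $\mathcal B'_0$, which proves (17).

**First consequences.** By (14) and (17),

$$R=q_1B_1+O(p^{-2})=O(p^{-1}).$$

Let $\phi_n$ be the normalized vector $a^{\dagger n}|0\rangle$, and define

$$d_n^-=\|a^\dagger\phi_{n-1}\|^2,\qquad d_n^+=\big\|a^\dagger a|_{\mathcal F_n}\big\|=\big\|aa^\dagger|_{\mathcal F_{n-1}}\big\|,\qquad d_0^\pm=0 .$$

Then $d_n^-\le d_n^+$ and $\|a\phi_n\|^2\ge d_n^-$. If $F_n^+$ is a top unit eigenvector of $aa^\dagger$ on $\mathcal F_n$, equation (16) gives

$$d^-_{n+1}\ge1+qd_n^-+\langle\phi_n,R\phi_n\rangle,\qquad d^+_{n+1}\le1+qd_n^++\langle F_n^+,RF_n^+\rangle .\tag{20}$$

Thus $d_n^\pm=[n]+O(1/p)$. In particular, a word of length $l\le Cp$ in $a,a^\dagger$ has norm $O(\omega^l)$.

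Both $F=\phi_n$ and $F=F_n^+$ satisfy

$$\|(a^\dagger a-[n])F\|\le C/p .\tag{21}$$

For $F_n^+$ this follows directly from (16). For $\phi_n$ it follows by induction from $(a^\dagger a-[n+1])a^\dagger=a^\dagger\big(q(a^\dagger a-[n])+R\big)$, because $q\sqrt{d^+_{n+1}/d^-_{n+1}}\le1-c$.

It remains to evaluate $B_1$ in a state that obeys (21).

### 3.3 The algebra of level one

Define

$$v_i=\frac{x_i-p/N}{\sqrt{p(N-p)/N(N-1)}},\qquad b_i=A(v_i).$$

These functions satisfy $\langle v_i,v_l\rangle=\delta_{il}-1/N$ and $\sum_i|v_i\rangle\langle v_i|=\Pi_1$. Pointwise, $\sum_iv_i=0$, $\sum_iv_i^2=N-1$ and $v_i^2\le Cp$. Hence $B_1=\sum_i b_i^\dagger b_i$ and $\sum_i b_i=0$. For a family of operators $X_i$ we use the column norm $\|X\|_c=\|\sum_i X_i^\dagger X_i\|^{1/2}$.

**Commuting with a chord.** We claim that

$$X_i:=b_ia^\dagger-qa^\dagger b_i=q_1b_i^\dagger a+\nu\,b_i^\dagger b_i+X_i',\qquad \nu=O(p^{-1/2}),\quad\|X'\|_c=O(p^{-1}).\tag{22}$$

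Apply (15). Multiplication by $v_i$ raises the level by at most one, so $\sum_iv_i\Pi_jv_i\le N\Pi_{\le j+1}$. By Cauchy–Schwarz, the term of level $j$ has column norm at most

$$|q_j|\,\|B_j\|^{1/2}\,\|NB(\Pi_{\le j+1})\|^{1/2}.$$

These bounds sum to $O(1/p)$ over $j\ge2$.

The term of level one is $q_1\sum_lb_l^\dagger A(v_iv_l)$. We split $v_iv_l$ into levels.

- Level zero gives $q_1b_i^\dagger a$.
- By symmetry and $\sum_i v_i=0$, the mean of $v_iv_lv_m$ is $\mu\big(\delta_{ilm}-(\delta_{il}+\delta_{im}+\delta_{lm})/N+2/N^2\big)$. Setting $i=l=m$ shows $\mu=O(\sqrt p)$. So level one gives $\nu(b_i^\dagger b_i-B_1/N)$ with $\nu=q_1\mu$, and the $B_1/N$ term goes into $X'$.
- The operator $\Pi_2\sum_iv_i\Pi_1v_i\Pi_2$ is a scalar on level two. Its trace is at most $(N-1)^2$ and the dimension is $N(N-3)/2$, so the scalar is at most $3$. This part therefore has column norm at most $|q_1|(3\|B_1\|\|B_2\|)^{1/2}=O(1/p)$.

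This proves (22). It implies $\|X_i\|=O(p^{-1/2})$ and $\|X^\dagger\|_c=O(1)$.

Similarly, (15) gives $b_ib_i^\dagger=1+W_i$ with

$$W_i=qb_i^\dagger b_i+q_1B(v_i\Pi_1v_i)+O(1/p).$$

Each of the two displayed terms has a definite sign and norm $O(1)$, and its sum over $i$ has norm $O(p)$. Therefore $\|N^{-1}\sum_i W_i\|=O(1/p)$ and $\|W\|_c=O(\sqrt p)$.

**The operator $b_i$ acts as a matter chord.** For $l,l'\le p$ we have

$$b_i\,a^{l'}a^{\dagger l}\,b_i^\dagger=\sum_rC_r\,q^{x+y}a^{\dagger x}a^y+\Theta_i,\qquad C_r=\frac{[l]!\,[l']!}{[r]!\,[x]!\,[y]!}\,q^{xy},\tag{23}$$

where $x=l-r$, $y=l'-r$, and

$$p\,\Big\|\frac1N\sum_i\Theta_i\Big\|+p^{-1/2}\|\Theta^\dagger\|_c\le C(1+l)(1+l')\,\omega^{l+l'}.\tag{24}$$

To see this, first normal order $a^{l'}a^{\dagger l}$ by replacing $aa^\dagger$ with $1+qa^\dagger a$. This produces the usual $q$-oscillator coefficients $C_r$. Each replacement preserves the total weight obtained by setting $a=a^\dagger=\omega$, and costs $O(1/p)$ times the weight of the word. A word needs at most $ll'$ successive replacements. So the total error is $O(ll'\omega^{l+l'}/p)$, and $\sum_r C_r\,\omega^{x+y}=\omega^{l+l'}$.

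Next, move $b_i$ and $b_i^\dagger$ to the middle of $a^{\dagger x}a^y$. This leaves $q^{x+y}a^{\dagger x}(1+W_i)a^y$. It also produces $x+y$ terms of the form $UX_iU'b_i^\dagger$ or $Ub_iU'X_i^\dagger U''$, where the $U$'s are words independent of $i$.

Apart from the norms of the words, each such term has norm $O(p^{-1/2})$. Its average over $i$ is bounded by $N^{-1}\|X^\dagger\|_c\|b^\dagger\|_c=O(1/p)$. With the bounds on $W_i$, this gives (24).

### 3.4 The corrected hopping amplitudes

Let $F\in\mathcal F_n$ be a unit vector obeying (21), with $n\le N^4$. We will show that

$$\langle F,B_1F\rangle=Nq_1^2\,\zeta_n+O(p^{-1}\log p).\tag{25}$$

Put $\omega_l=\sqrt{[n-l]}$, $\Omega_l=\omega_0\cdots\omega_{l-1}$ and $F_l=a^lF/\Omega_l$ for $l\le n$, and set $F_l=0$ for $l>n$. For $l\le\min(n,p)$, both $\Omega_l/\omega^l$ and its inverse are bounded, and $\|F_l\|\le C$.

Let $e_l=\|(a^\dagger a-[n-l])F_l\|$. Equation (16) gives

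$$q\,(a^\dagger a-[n-l-1])F_{l+1}=\omega_l^{-1}a\,(a^\dagger a-[n-l])F_l-RF_{l+1},$$

so $qe_{l+1}\le(1+C/p)e_l+C/p$. Hence $e_l=O(q^{-l}/p)$, and

$$\|F_l\|^2=1+O(q^{-l}/p),\qquad F_l=\omega_l^{-1}a^\dagger F_{l+1}+O(q^{-l}/p),\tag{26}$$

the second relation holding for $l<n$. Combining it with (22),

$$b_iF_l=\omega_l^{-1}\Big[qa^\dagger b_iF_{l+1}+b_i^\dagger\big(q_1\omega_{l+1}F_{l+2}+\nu b_iF_{l+1}\big)\Big]+O(q^{-l}/p).$$

Errors in such families of vectors are measured in $\ell^2$ over $i$.

Iterate this $L=\min(n,\lceil\log p/\log(1/q)\rceil)$ times. The error at step $l$ is multiplied by $O(q^l)$. The final remainder is $O(q^L)$, and vanishes if $L=n$. Thus

$$b_iF=\sum_{l<L}\frac{q^l}{\Omega_{l+1}}a^{\dagger l}b_i^\dagger\big(q_1\omega_{l+1}F_{l+2}+\nu b_iF_{l+1}\big)+O\Big(\frac{\log p}p\Big).\tag{27}$$

We now take the squared norm. The $q_1$ part has norm $O(1)$, and the $\nu$ part has squared norm $O(1/p)$. In their cross term, the explicit sum in (23) drops out because $\sum_i b_i=0$. By (24), what is left is $O(|q_1\nu|\sqrt p)=O(1/p)$.

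In the square of the $q_1$ part, the $\Theta_i$ contribute $O(1/p)$ by (24). The rest of (23) is evaluated with

$$\langle a^xF_{l'+2},a^yF_{l+2}\rangle=\frac{\Omega_m^2}{\Omega_{l+2}\Omega_{l'+2}}\|F_m\|^2,\qquad m=r+x+y+2\le n,$$

and terms with $m>n$ vanish. Each resulting term is $O(q^{2(r+x+y)})$. So replacing $\|F_m\|^2$ by $1$ costs $O(1/p)$ in total, by (26), and so does removing the cutoff $L$. We are left with $Nq_1^2$ times

$$\frac1{[n]!}\sum_{r+x+y+s=n-2}q^{2(r+x+y)+xy}\,\frac{[r+x]!\,[r+y]!\,[s+x+1]!\,[s+y+1]!}{[r]!\,[x]!\,[y]!\,[s]!}.\tag{28}$$

Appendix A shows that this equals $\zeta_n$, which proves (25).

By (14), both expectations of $R$ in (20) equal $-\epsilon q^3\zeta_n+O(\delta_p)$. Since $q\le1-c$, the errors do not accumulate under iteration. We conclude that

$$d_n^\pm=h_n+O(\delta_p)\qquad\text{uniformly for }n\le N^4 .\tag{29}$$

Appendix A also gives $q^3\zeta_n=\tau(q)+O(q^n)$. Then (6) implies

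$$h_n=[n]\big(1-\epsilon\tau+O((n+1)q^n/p)\big).$$

Separating $n\le C\log p$ from larger $n$, we arrive at

$$\tfrac14E_-^2(1-q^n)e^{-\kappa q^n}\le d_n^-\le d_n^+\le\tfrac14E_+^2(1-q^n)e^{\kappa q^n}\le\tfrac14E_+^2 ,\tag{30}$$

where $E_\pm=2\omega\sqrt{1-\epsilon\tau}\,e^{\pm C\delta_p}$ and $\kappa=Cp^{-1}\log p$.

## 4 The spectrum and two point functions

Let $\hat H$ be the compression of $a+a^\dagger$ to degrees at most $N^4$. Its vacuum moments equal $m_{2k}$ for $k\le N^4$, and $\|\hat H\|\le E_+$ by (30). Its further compression to the span of the $\phi_n$ is the hopping matrix $\hat T$ with amplitudes $\sqrt{d_n^-}$.

### 4.1 The density of states

The vector $a^\dagger\phi_n$ is parallel to $\phi_{n+1}$. By (16) and (21), $a\phi_{n+1}$ is parallel to $\phi_n$ up to $O(1/p)$. These errors have distinct degrees and are therefore orthogonal. So the block of $\hat H$ that connects the span of the $\phi_n$ to its complement has norm $O(1/p)$.

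This block does not affect a vacuum expectation value at first order. Duhamel's formula gives

$$\langle0|e^{it\hat H}|0\rangle=\langle0|e^{it\hat T}|0\rangle+O(t^2/p^2).$$

By (29), changing the amplitudes to $\sqrt{h_n}$ costs $O(|t|\delta_p)$. For $|t|\le p$, Taylor's theorem at order $2N^4$ shows that the truncations cost $O(e^{-N})$. For $|t|>p$ there is nothing to prove. This establishes (7).

Now write $T=T_0+\epsilon T_1+O(p^{-2})$, where $T_1$ is bounded and depends only on $q$. The term of $\langle0|e^{itT}|0\rangle$ linear in $\epsilon$ is an entire function of $t$. Its Taylor coefficients are the first order changes in the moments. The estimates above also apply to each fixed moment, so these changes must agree with (10) and (12). Hence

$$\langle\mathrm{Tr}\,e^{itH}\rangle_J=\big\langle(1-it\epsilon\mathcal V)e^{itE}\big\rangle_0+O\big((1+t^2)\delta_p\big).$$

Fourier inversion gives (3). The same argument applies with $it$ replaced by a fixed $-\beta$. In that case the tail of the series is controlled by $m_{2k}\le(2k-1)!!$.

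### 4.2 The ground state energy

Since $H$ and $-H$ have the same distribution, we study the largest eigenvalue $E_{\max}$.

**Upper bound.** Markov's inequality with $k=N^3$ gives

$$\Pr\big(E_{\max}>E_+(1+1/N)\big)\le2^{N/2}(1+1/N)^{-2N^3}\le e^{-cN^2}.$$

**Fluctuations.** Let $H(\xi)$ be the Hamiltonian with the couplings set to a unit vector $\xi$. Choose a nonzero matrix $U$ with $H(\xi)U=\pm\|H(\xi)\|U$, and let $F=\mathrm{He}_n(\xi\cdot J)\,U$, where $\mathrm{He}_n$ is the Hermite polynomial. Then

$$\|aF\|^2=n\|H(\xi)\|^2\|F\|^2 .$$

Taking $n=N^4$ in (30) gives $\|H(\xi)\|\le CN^{-2}$. So $E_{\max}$ is a Lipschitz function of $J$ with constant $CN^{-2}$. Gaussian concentration [18] yields

$$\Pr\big(|E_{\max}-\langle E_{\max}\rangle_J|>1/N\big)\le2e^{-cN^2},\qquad\|E_{\max}-\langle E_{\max}\rangle_J\|_{L^{N+1}}\le CN^{-3/2}.$$

The same Lipschitz bound shows that, for compactly supported $f$, equation (3) holds for a single realization with probability at least $1-e^{-cN^2}$.

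**Lower bound.** As in [10], we convert a trial vector into a bound on the matrix. Take $\Phi=N^{-1/2}\sum_{n=N+1}^{2N}\phi_n$. By (30), $\langle\Phi,H\Phi\rangle\ge E_--C/N$. The weight $w(J)=\mathrm{Tr}\,\Phi^\dagger\Phi$ has mean one, and $\langle wE_{\max}\rangle_J\ge\langle\Phi,H\Phi\rangle$.

Hypercontractivity [19] states that $\|P\|_{L^s}\le(s-1)^{d/2}\|P\|_{L^2}$ for a real Gaussian polynomial of degree $d$ and $s\ge2$. Apply it to the real and imaginary parts of the entries of $\Phi$. This gives

$$\|w\|_{L^{1+1/N}}\le(1+2/N)^{2N}\le e^4 .$$

By Hölder's inequality, $\langle wE_{\max}\rangle_J=\langle E_{\max}\rangle_J+O(N^{-3/2})$. Thus $\langle E_{\max}\rangle_J\ge E_--C/N$. Since $E_\pm=2\omega(1-\epsilon\tau/2)+O(\delta_p)$, the two bounds and concentration prove (2).

### 4.3 Long moments

For bounded $k$, equation (5) follows from (10). So assume $k\to\infty$ with $k=o(N/\log^2N)$.

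Let $x_j^0=m^{(0)}_{2j}/(2\omega)^{2j}$. This is $4^{-j}$ times a sum over Dyck paths of length $2j$, with a factor $1-q^n$ for each step up to height $n$. Laplace's method in (1) gives $x_j^0\sim c_q\,j^{-3/2}$, uniformly in our range of $q$, with $c_q>0$.

Let $\mathbb E_j$ be the average over these weighted paths, and let $\Sigma$ be the sum of $q^n$ over the up steps. Since $(1-y)e^y\le1$,

$$\mathbb E_je^{\Sigma}\le\frac{4^{-j}\,\mathrm{Cat}_j}{x_j^0}\le C,$$

where $\mathrm{Cat}_j$ is the Catalan number. Jensen's inequality then gives $\mathbb E_je^{\pm\kappa\Sigma}=1+O(\kappa)$.

Set $x_j=\langle0|\hat H^{2j}|0\rangle/E_+^{2j}$, which is nonincreasing in $j$. Expand $(a+a^\dagger)^{2j}$ in paths and bound each step by its norm. For $j\le N^4$, equation (30) gives

$$x_j\le(1+C\kappa)\,x_j^0,\qquad\langle0|\hat T^{2j}|0\rangle\ge(1-C\kappa)\,E_-^{2j}x_j^0 .\tag{31}$$

For the reverse bound on $x_k$ we use resolvents. For $Y>0$,

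$$\langle0|Y^{-1}|0\rangle=\max_\Phi\big(2\,\mathrm{Re}\langle0|\Phi\rangle-\langle\Phi,Y\Phi\rangle\big).$$

Hence $\langle0|(z-\hat H)^{-1}|0\rangle\ge\langle0|(z-\hat T)^{-1}|0\rangle$ for $z>E_+$. Take $z=E_+e^{1/2k}$ and expand both sides. Terms with $j>N^4$ are negligible, so (31) gives

$$\sum_{j\le N^4}e^{-j/k}\big[(1+C\kappa)x_j^0-x_j\big]\le C'\big(\kappa+\delta_p\sqrt k\big)=o(k^{-1/2}).$$

Every term on the left is nonnegative. Suppose that $x_k\le(1-\gamma)x_k^0$ for a fixed $\gamma\in(0,1)$. By monotonicity, $x_j\le(1-\gamma/2)x_j^0$ for $k\le j\le(1+\gamma/4)k$. The sum is then at least $c\gamma^2k^{-1/2}$, a contradiction.

Therefore $x_k/x_k^0\to1$, which is (5). The upper bound in (31) also shows that $m_{2k}/m^{(0)}_{2k}\to0$ throughout $\sqrt N\ll k\le N^4$.

### 4.4 Adding matter

Let $M$ be an independent operator of the same form as $H$, with even length $\tilde p=\Delta p$ comparable to $p$. Set $\tilde q=\chi(N;p,\tilde p)$. For fixed $k_1,k_2$,

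$$\langle\mathrm{Tr}\,H^{k_1}MH^{k_2}M\rangle=\langle0|T^{k_1}\,\xi(\hat n)\,T^{k_2}|0\rangle+O(\delta_p),\qquad\xi(n)=\tilde q^{\,n}\big(1-\epsilon\Delta\,\mathcal D\log[n]!\big),\tag{32}$$

where $\hat n$ is the chord number.

To prove this, let $\Xi F$ be the average of $MFM$ over the couplings of $M$. The operator $\Xi$ is a self-adjoint contraction that preserves the degree. The left side of (32) is $\langle0|H^{k_1}\Xi H^{k_2}|0\rangle$.

The expectation $\langle\phi_n,\Xi^j\phi_n\rangle$ is a normalized sum over permutations of $n$ chords, all of which cross $j$ parallel matter chords. Each inversion forms one triangle with each matter chord. So for fixed $n$ and $j=1,2$, equation (8) gives

$$\langle\phi_n,\Xi^j\phi_n\rangle=\xi(n)^j+O(p^{-2}).$$

Consequently $\Xi\phi_n=\xi(n)\phi_n+O(1/p)$.

By Section 4.1, $H^k|0\rangle$ equals $T^k|0\rangle$, with $|n\rangle$ read as $\phi_n$, plus a vector of norm $O(1/p)$ orthogonal to all the $\phi_n$, plus $O(\delta_p)$. The orthogonal vector enters the correlator only at order $p^{-2}$, and (32) follows.

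## 5 Semiclassics

We can compare with the large $p$ expansion by sending $\lambda\to0$ in the explicit coefficients. This is a consistency check only, since our error bounds are not uniform in that limit.

For small $\lambda$, $\vartheta\propto e^{-2(\theta-\pi/2)^2/\lambda}$. The partition function is dominated by $\theta=\pi/2+x$, where $\beta\omega=2x/(\lambda\cos x)$. There (4) becomes

$$\mathcal V\simeq\frac{\omega}{3\lambda^2}\big[6x\cos x-(6-2x^2)\sin x\big].$$

Setting $x=\pi v/2$, the correction to $\log Z$ is

$$\beta\epsilon\mathcal V\simeq\frac N{p^3}\,\pi v\left[\pi v-2\Big(1-\frac{\pi^2v^2}{12}\Big)\tan\frac{\pi v}2\right].$$

This is equation (22) of [14], which was obtained from the Schwinger–Dyson equations. Likewise $\lambda^2\tau(e^{-\lambda})\to2-\pi^2/6$, so (2) matches the ground state term in equation (24) of [14].

## 6 Some open directions

**Higher orders.** We expect that the logarithm in $\delta_p$, which comes from the cutoff in (27), can be removed. At order $1/p^2$ the operator $B_2$ enters, and so do states outside the span of the $\phi_n$. We do not know whether the next coefficient in (2) has an equally simple form.

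**Four point functions.** Equation (8) gives the corrected weight of any diagram with matter chords. We have not summed these weights for the crossed four point function, so the correction to the $R$-matrix remains open.

**Other $p$-local models.** The sum (11) involves only chord diagrams. We therefore expect $\tau$ and $\mathcal V$ to govern the first correction in other double scaled models, such as the $p$-spin model, with a model dependent $\epsilon$. The estimates of Section 3 would have to be redone in each case.

## A Two $q$-sums

**The sum (28).** Fix $r$ and $x$, and let $k=r+x+1$, so that $y+s=n-k-1$. The $q$-binomial theorem states that $\sum_s\binom{s+j}{s}_qz^s=1/(z;q)_{j+1}$. Together with $(z;q)_{x+2}\,(zq^{x+2};q)_{r+1}=(z;q)_{k+2}$, it gives

$$\sum_{y+s=n-k-1}q^{y(x+2)}\binom{r+y}{y}_q\binom{s+x+1}{s}_q=\binom n{k+1}_q .$$

The terms of (28) with these $r,x$ therefore add up to

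$$q^{2k-2}\,\frac{[x+1]\,[n-k]}{[k][k+1]}.$$

Summing over $0\le x<k$ and $1\le k<n$ gives $\zeta_n$ as in (6).

**Its limit.** The $k$-th term of $\zeta_n$ is positive and $O(kq^{2k})$, and $[n-k]=\omega^2(1-q^{n-k})$. Hence $\zeta_n=\zeta_\infty+O(q^n)$, where

$$\zeta_\infty=\sum_{k\ge1}\frac{q^{2k-2}\,(k-q[k])}{(1-q^k)(1-q^{k+1})}>0 .$$

Put $u_k=q^k/(1-q^k)$. Partial fractions and summation by parts give

$$(1-q)q^3\zeta_\infty=\sum_{k\ge1}kq^{k+1}(u_k-u_{k+1})-\sum_{k\ge2}q^ku_k=qu_1-(1-q)\sum_{k\ge1}kq^ku_k .$$

Finally, $q^ku_k=u_k-q^k$ and $\sum_k ku_k=\sum_n\sigma(n)q^n$, so

$$q^3\zeta_\infty=\frac{q(1+q)}{(1-q)^2}-\sum_{n\ge1}\sigma(n)q^n=\tau(q).$$

This agrees with the value $\mathcal V(0)=\omega\tau(q)$, found independently in Section 2.2.
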